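\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lh}{\mathscr{L}_h}
\newcommand{\A}{\mathbf{A}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Dom}{\mathscr{U}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An Agmon distance for 2D pure magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Agmon estimate for the planar magnetic Laplacian in the metric $r|B|\,|dx|$, where $r$ is a local radius of analyticity of the field $B$. The field may vanish or be unbounded, and the constant in the exponent is optimal. For polynomial fields with a radial leading term, we obtain the exact decay rate at infinity.
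\end{abstract}

\maketitle

\section{Introduction}

The bound states of $-h^2\Delta+V$ decay like $e^{-(1-\delta)d/h}$, where $d$ is the Agmon distance to the classically allowed region. The shape of the wells plays no role, a growing potential gives a faster decay, and the constant $1$ is the best possible. This article provides an estimate with the same three features for
\[
\Lh=(-ih\nabla-\A)^2,\qquad \A\in C^\infty(\R^2;\R^2),\qquad B=\partial_1A_2-\partial_2A_1 .
\]
Throughout, $h>0$ and $u$ is an eigenfunction:
\begin{equation}\label{eq.eig}
\Lh u=h\mu u,\qquad u\in L^2(\R^2)\setminus\{0\}.
\end{equation}

Our starting point is a theorem of Guedes Bonthonneau, Raymond and V\~u Ng\d{o}c \cite[Theorem 1.1]{GRV}. They assume that
\begin{enumerate}
\item[(i)] $B$ has a unique minimum $b_0$, located at $0$, which is positive, non-degenerate and smaller than $\liminf_\infty B$;
\item[(ii)] $B$ has a bounded holomorphic extension to a strip around $\R^2$;
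\item[(iii)] $\int_0^{x_1}\partial_2B(s,x_2)\,ds$ is bounded on that strip.
\end{enumerate}
With $\jp x=(1+|x|^2)^{1/2}$, they prove that, for $\mu\le b_0+K_0h$ and small $h$,
\begin{equation}\label{eq.GRV}
\int_{\R^2} e^{\varepsilon|x|^2\jp x^{-1}/h}|u|^2\,dx\le C\|u\|^2
\end{equation}
with some unspecified $\varepsilon>0$. They also raise the question of the optimal weight.

\subsection{Statement of the result}

Let $\eta>0$. We say that $r:\R^2\to[0,\infty)$ is \emph{$\eta$-admissible} (for $B$ and $\mu$) if it is $\eta$-Lipschitz and if $B$ extends holomorphically from $\{r>0\}$ to the tube
\[
\mathcal T_r=\{x+iy\in\C^2:\ |y|<r(x)\},
\]
where it satisfies
\begin{equation}\label{eq.adm}
|\Re B(x+iy)|>\mu,\qquad r(x)\,|\nabla B(x+iy)|\le\eta|B(x)|.
\end{equation}
Nothing is required of $B$ on $\{r=0\}$.

\begin{theorem}\label{thm.main}
For every $\delta\in(0,1)$ there are $\eta,M,C>0$, depending only on $\delta$, with the following property. Let $\A$ and $h>0$ be arbitrary, let $u$ satisfy \eqref{eq.eig}, and let $r$ be $\eta$-admissible. Assume that
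\[
K=\{x\in\R^2:\ r(x)^2|B(x)|\le Mh\}
\]
is not empty, and let $d$ be the distance to $K$ for the metric $r(x)|B(x)|\,|dx|$. Then
\[
\int_{\R^2}e^{2(1-\delta)d(x)/h}\,(|B|-\mu)_+^2\,|u|^2\,dx\le C\,\big(\sup_K|B|\big)^2\,\|u\|^2 .
\]
\end{theorem}

Every non-constant field has a natural admissible function. Let $R(x)\geq0$ be the largest radius such that $B$ extends holomorphically, with $|\Re B|>\mu$, from the real disc to the complex ball of centre $x$ and radius $R(x)$. The function $R$ is $1$-Lipschitz, and by Harnack's inequality $c\eta R$ is $\eta$-admissible for $\eta\le1$, with an absolute constant $c>0$.

\subsection{Magnetic wells}

Theorem \ref{thm.main} contains the following extension of \eqref{eq.GRV}.

\begin{theorem}\label{thm.wells}
Let $b_0\ge0$, $k\ge2$, $m\ge0$, $\sigma\in[0,1]$ and $a>0$. Assume that $B(x)-b_0\asymp|x|^k\jp x^{m-k}$ on $\R^2$, and that $B$ extends holomorphically to $\{|\Im\zeta|<a\jp{\Re\zeta}^\sigma\}$ with $B(\zeta)=O(\jp{\Re\zeta}^m)$. Set $j=0$ if $b_0>0$, and $j=k$ if $b_0=0$. Given $K_0>0$, there are $\varepsilon,C,h_0>0$ such that, for $h<h_0$ and $\mu\le b_0+K_0h^{k/(j+2)}$,
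\[
\int_{\R^2}e^{\varepsilon w(x)/h}|u|^2\,dx\le C\|u\|^2,\qquad w(x)=|x|^{j+2}\jp x^{m+\sigma-j-1}.
\]
\end{theorem}

The case $b_0>0$, $k=2$, $m=\sigma=0$ is \eqref{eq.GRV}, without assumption (iii). In general, $w$ grows like $|x|^{m+\sigma+1}$. For instance, $B=1+x_1^2+2x_2^2$ gives $w=|x|^2+|x|^4$.

\subsection{Optimality}

When the field is analytic in a cone and has a radial leading term, the constants can be computed.

\begin{theorem}\label{thm.exact}
Let $b>0$, $m\ge0$ and $a\in(0,1]$. Assume that, for each $a'<a$, the field extends holomorphically to a set $\{|\Im\zeta|<a'|\Re\zeta|,\ |\Re\zeta|>R_{a'}\}$, on which $B(\zeta)\sim b(\zeta_1^2+\zeta_2^2)^{m/2}$ as $\zeta\to\infty$. Let $\mu_0>0$, with $\mu_0<b$ if $m=0$, and set
\[
\varphi(R)=\frac{b\,R^{m+2}}{(m+2)^2},\qquad c_a=1-\Big(\frac{1-a}{1+a}\Big)^{1+m/2}.
\]
For every $\delta>0$ there is $R_\delta$ such that, for $h\le1$, $\mu\le\mu_0$ and $R\ge R_\delta$,
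\[
e^{-(1+\delta)\varphi(R)/h}\|u\|\le\|u\|_{L^2(|x|>R)}\le e^{-(c_a-\delta)\varphi(R)/h}\|u\| .
\]
\end{theorem}

Since $c_1=1$, the two bounds match when $a=1$. This covers all eigenfunctions of all polynomial fields with leading term $b|x|^m$, $m>0$. For $m=0$, it gives the Gaussian rate $b|x|^2/4h$ of the constant field.

Our last result shows that $1-\delta$ cannot be replaced by $1+\delta$ in Theorem~\ref{thm.main}. It also shows that Gaussian decay can fail under (i)--(iii).

\begin{theorem}\label{thm.sharp}
Let $\sigma\in[0,1)$ and $\delta,\eta,M>0$. There exist
\begin{itemize}
\item a field as in Theorem \ref{thm.wells}, with $b_0=1$, $k=2$ and $m=0$, which satisfies \textup{(i)--(iii)} when $\sigma=0$,
\item a number $\mu_0>1$ and a function $r$ that is $\eta$-admissible for all $\mu\le\mu_0$,
\end{itemize}
such that the following holds for all small $h$. The set $K$ is compact, $d(x)\asymp|x|^{1+\sigma}$ at infinity, there are eigenfunctions with $\mu\le\mu_0$, and all of them satisfy $e^{(1+\delta)d/h}u\notin L^2(\R^2)$.
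\end{theorem}

\begin{remark}
The exponent $m+\sigma+1$ of Theorem \ref{thm.wells} is thus optimal when $m=0$ and $\sigma<1$. It is also optimal when $\sigma=1$, for every $m$ and every field, by Proposition \ref{prop.lower}. We do not prove its optimality when $m>0$ and $\sigma<1$. Nor do we claim that $d$ is the exact rate for each individual field.
\end{remark}

\subsection{Related results}

The usual Agmon method rests on $\Lh\ge\pm hB$, and only allows weights $e^{\psi/h}$ with $|\nabla\psi|\lesssim\sqrt{h|B|}$. It gives a decay at the scale $h^{-1/2}$; see \cite[Section 1.4]{GRV}, and \cite{Ko} for energies in spectral gaps. For a field of size $|x|^m$, Shen's estimates \cite{Sh} correspondingly give the exponent $|x|^{1+m/2}$, the square root of the one in Theorem \ref{thm.exact}. Our metric is $r|B|=\sqrt{r^2|B|/h}\,\sqrt{h|B|}$, and $K$ is the set where the gain $\sqrt{r^2|B|/h}$ is at most $\sqrt M$.

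Gaussian decay at infinity under analyticity assumptions goes back to Erd\H{o}s \cite{Er} and Nakamura \cite{Na}, for a rotationally symmetric field and an electric potential, and to Sordoni \cite{So}, for fields that are constant at infinity. Without analyticity, see Cornean and Nenciu \cite{CN}. Radial magnetic wells are treated in \cite{GNRV}, and exponential estimates for analytic Toeplitz operators are proved in \cite{De}.

Apart from \cite{GRV}, the closest work is the tunnelling formula of Fournais, Guedes Bonthonneau, Morin and Raymond \cite{FGMR}. For a class of bounded symmetric double wells, they identify the tunnelling action as a flux of $B$ through a complex surface. Their weighted estimates concern one phase space variable, rather than the position. The length $\int r|B|\,|dx|$ is also, to leading order, such a flux, and the field in Theorem~\ref{thm.sharp} is adapted from their example.

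\subsection{Organization and strategy}

The principle that an exponential weight corresponds to a complex deformation comes from analytic microlocal analysis \cite{Sj}. We implement it directly in the position variables, using Vekua's complex characteristic coordinates \cite{Ve}. These coordinates were used for magnetic WKB constructions in \cite{BR}.

In Section \ref{sec.2}, we attach to a weight $\psi$ a surface $\Sigma\subset\C^2$. On it, the weighted eigenfunction solves an exact first order system with the real magnetic field $B-\Delta\psi$. In Section \ref{sec.3}, we prove that this system is coercive, and we return to $\R^2$ by integrating two ordinary differential equations. The upper bounds are deduced in Section \ref{sec.4}, and the lower bounds are proved in Section \ref{sec.5}.

\section{The equation in the complex domain}\label{sec.2}

\subsection{Factorization}

We identify $x\in\R^2$ with $x_1+ix_2$, and write $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Let
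\[
\Pi=-ih\nabla-\A,\qquad D=\Pi_1+i\Pi_2,\qquad W=B-\mu,\qquad \ell=\sqrt{h/|B|}.
\]
Then $D^*D=\Lh-hB$ and $DD^*=\Lh+hB$, so that $D^*Du=-hWu$. For real $\psi$, set
\[
D_\psi=e^{\psi/h}De^{-\psi/h}=D+2i\bar\partial\psi .
\]
This is the operator $D$ of the real potential $\A^\psi=\A+(\partial_2\psi,-\partial_1\psi)$. Its formal adjoint is $D_\psi^*=D^*-2i\partial\psi$, and for compactly supported Lipschitz $f$,
\begin{equation}\label{eq.comm}
\|D_\psi^*f\|^2=\|D_\psi f\|^2+2h\int(B-\Delta\psi)|f|^2 .
\end{equation}

The function $u$ is smooth. For real compactly supported Lipschitz $\chi$, it satisfies
\begin{equation}\label{eq.IMS}
\|\Pi(\chi u)\|^2=h\mu\|\chi u\|^2+h^2\|u\nabla\chi\|^2 .
\end{equation}
We fix cutoffs $\chi_n=\chi_1(\cdot/n)$, with $\chi_1\in C_c^\infty(\R^2;[0,1])$ equal to $1$ near $0$. Using them in \eqref{eq.IMS}, we get $\mu\geq0$ and $\|Du\|^2\le2\|\Pi u\|^2\le2h\mu\|u\|^2$.

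\subsection{Holomorphic extension}

For $z,z'\in\C$, let $\zeta(z,z')$ be the point of $\C^2$ such that $\zeta_1+i\zeta_2=z$ and $\zeta_1-i\zeta_2=\overline{z'}$. With $\e=(1,i)$ and $t\in\C$, we have
\begin{equation}\label{eq.coord}
\Re\zeta(z,z')=\frac{z+z'}2,\quad|\Im\zeta(z,z')|=\frac{|z-z'|}2,\quad x+t\e=\zeta(x,x+2\bar t).
\end{equation}
For $S\subset\C$, put $Q(S)=\{\zeta(z,z'):z,z'\in S\}$. We use the following theorem of Vekua \cite[Chapter I]{Ve}; see also \cite{He}.

\smallskip
\emph{Let $G\subset\C$ be a bounded simply connected domain. If the coefficients of $\Delta+a_1\partial_1+a_2\partial_2+a_0$ extend holomorphically from $G$ to $Q(G)$, then so does every $C^2$ solution in $G$ of the homogeneous equation.}
\smallskip

Let $\Dom$ be the set of $(x,t)\in\R^2\times\C$ such that the segment $[x,x+2\bar t]$ has a bounded convex open neighbourhood $G$ for which $B$ extends holomorphically from $G$ to $Q(G)$. The set $\Dom$ is open, and its fibres are star-shaped with respect to $t=0$. On $\Dom$, define
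\[
F(x,t)=\int_0^tB(x+s\e)\,ds .
\]

\begin{lemma}\label{lem.ext}
There are smooth functions $\widetilde u$ and $\widetilde{Du}$ on $\Dom$, holomorphic in $t$ and equal to $u$ and $Du$ at $t=0$, with the following property. For every smooth real $\psi(x)$, the functions $U=e^{\psi/h}\widetilde u$ and $V=e^{\psi/h}\widetilde{Du}$ satisfy
\begin{gather}
-ih\partial_tU=D_\psi U=V,\qquad -ih\partial_tV=D_\psi V,\label{eq.sys1}\\
D_\psi^*V=-2i(F+2\partial\psi)V-hW(x+t\e)\,U.\label{eq.sys2}
\end{gather}
\end{lemma}

\begin{proof}
Let $G$ be as above. Since $Q(G)$ is convex, a real change of gauge on $G$ makes $\A$ holomorphic on $Q(G)$. By Vekua's theorem, $u$ is then holomorphic on $Q(G)$. For $f$ holomorphic there, put
\[
\widetilde f(x,t)=\exp\Big(-\frac ih\int_0^t\e\cdot\A(x+s\e)\,ds\Big)f(x+t\e).
\]
A real analytic change of gauge multiplies $\widetilde f(x,t)$ by the same phase as $f(x)$. Returning to the original gauge, we therefore obtain functions $\widetilde u$ and $\widetilde{Du}$ defined on all of $\Dom$.

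Differentiation gives $-ih\partial_t\widetilde f=\widetilde{Df}$ and
\[
\Pi_j\widetilde f=\widetilde{\Pi_jf}+\widetilde f\int_0^t\sum_k\e_k(\partial_kA_j-\partial_jA_k)(x+s\e)\,ds .
\]
The last integral is $-iF$ for $j=1$, and $F$ for $j=2$. Hence $D\widetilde f=\widetilde{Df}$ and $D^*\widetilde f=\widetilde{D^*f}-2iF\widetilde f$. It remains to use $D^*Du=-hWu$ and $e^{\psi/h}D^*e^{-\psi/h}=D_\psi^*+4i\partial\psi$.
\end{proof}

\subsection{Lifting a weight}

A \emph{lift} of $\psi$ over an open set $\Omega$ is a smooth function $\tau:\Omega\to\C$ whose graph $\Sigma$ lies in $\Dom$ and which satisfies
\begin{equation}\label{eq.lift}
F(x,\tau(x))=-2\partial\psi(x).
\end{equation}
We write $H_\Sigma(x)=H(x,\tau(x))$, $B_\Sigma(x)=B(x+\tau(x)\e)$ and $W_\Sigma=B_\Sigma-\mu$. We say that the lift is \emph{$\Lambda$-regular} if $p=1+2\bar\partial\tau$ and $q=2\partial\tau/p$ satisfy
\[
\Lambda^{-1}\le|p|\le\Lambda,\qquad|\arg p|\le\tfrac1{10},\qquad|q|\le\tfrac1{10}.
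\]

\begin{lemma}\label{lem.sigma}
For a $\Lambda$-regular lift, we have $pB_\Sigma=B-\Delta\psi$ and
\begin{equation}\label{eq.sigma}
D_\psi U_\Sigma=pV_\Sigma,\qquad(D_\psi^*-qD_\psi)V_\Sigma=-hW_\Sigma U_\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
Since $2\bar\partial_xF=B(x+t\e)-B(x)$, the first identity follows by applying $2\bar\partial$ to \eqref{eq.lift}. If $H$ is holomorphic in $t$ and $-ih\partial_tH=D_\psi H$, the chain rule gives
\begin{equation}\label{eq.chain}
D_\psi(H_\Sigma)=p\,(-ih\partial_tH)_\Sigma,\qquad D_\psi^*(H_\Sigma)=(D_\psi^*H)_\Sigma+qD_\psi(H_\Sigma).
\end{equation}
We apply this to $U$ and $V$, and use \eqref{eq.sys2} and \eqref{eq.lift}.
\end{proof}

With a lift we associate the maps $T_s(x)=x+2s\overline{\tau(x)}$, $0\le s\le1$, and $T=T_1$. For $c\in\C\setminus\{0\}$ we have $\overline{dT(c)}=p(\bar c+qc)$. Regularity therefore implies
\begin{equation}\label{eq.mono}
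\big|\arg\big(c\,\overline{dT(c)}\big)\big|\le\tfrac14,\qquad(2\Lambda)^{-1}|c|\le|dT(c)|\le2\Lambda|c| .
\end{equation}
If $\tau$ is defined on $\R^2$, or has compact support and is extended by $0$, the maps $T_s$ are thus Lipschitz and strongly monotone. They are diffeomorphisms of $\R^2$, with bi-Lipschitz constants depending only on $\Lambda$.

\section{Complex Agmon estimates}\label{sec.3}

In this section, the constants $C$ and $\varepsilon_\Lambda>0$ depend only on $\Lambda$.

\subsection{Coercivity on the lifted surface}

The point of the next estimate is that it requires no quantitative lower bound on $|W_\Sigma|/B$.

\begin{proposition}\label{prop.coerc}
Let $\tau$ be a $\Lambda$-regular lift of $\psi$ over $\Omega$. Assume that, on $\Omega$,
\[
B-\Delta\psi\ge B/\Lambda>0,\qquad|B_\Sigma|\ge\mu/2,\qquad W_\Sigma\ne0 .
\]
Let $\chi$ be a real Lipschitz function with compact support in $\Omega$, and assume that
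\begin{equation}\label{eq.slow}
\ell\,|\nabla W_\Sigma|\le\varepsilon_\Lambda|W_\Sigma|\quad\text{on }\supp\chi .
\end{equation}
Then $\mathcal E=|W_\Sigma U_\Sigma|+\ell^{-1}|V_\Sigma|$ satisfies $\|\chi\mathcal E\|\le C\|\ell\,\mathcal E\,\nabla\chi\|$.
\end{proposition}

\begin{proof}
Put $Z=\chi W_\Sigma U_\Sigma$ and $Y=\chi V_\Sigma$. By \eqref{eq.sigma},
\begin{equation}\label{eq.cut}
D_\psi Z=pW_\Sigma Y+R_1,\qquad(D_\psi^*-qD_\psi)Y=-hZ+R_2,
\end{equation}
where
\[
\ell|R_1|+|R_2|\le2h\big(\ell|\nabla\chi|+\varepsilon_\Lambda|\chi|\big)\mathcal E .
\]
Let $X=\|D_\psi^*Y\|$. By \eqref{eq.comm},
\[
\|D_\psi Y\|\le X,\qquad h\int(B-\Delta\psi)|Y|^2\le\tfrac12X^2,\qquad h\|\ell^{-1}Y\|\le CX .
\]
We take the scalar product of the second equation in \eqref{eq.cut} with $D^*_\psi Y$, integrate by parts, and insert the first equation:
\[
X^2=\langle qD_\psi Y,D_\psi^*Y\rangle-h\langle pW_\Sigma Y,Y\rangle-h\langle R_1,Y\rangle+\langle R_2,D_\psi^*Y\rangle .
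\]
By Lemma \ref{lem.sigma},
\[
\Re(pW_\Sigma)=(B-\Delta\psi)\Re(1-\mu/B_\Sigma)\ge-(B-\Delta\psi).
\]
Taking real parts, we find $X^2\le(\frac1{10}+\frac12)X^2+C(\|\ell R_1\|+\|R_2\|)X$. Moreover, $h\|Z\|\le2X+\|R_2\|$ by \eqref{eq.cut}. Thus
\[
h\|\chi\mathcal E\|\le C(\|\ell R_1\|+\|R_2\|)\le Ch\|\ell\,\mathcal E\,\nabla\chi\|+Ch\varepsilon_\Lambda\|\chi\mathcal E\| .
\]
The last term is absorbed if $\varepsilon_\Lambda$ is small.
\end{proof}

\subsection{Transport away from the surface}

Let $\tau$ be a $\Lambda$-regular lift of $\psi$ over $\Omega$, and let $z_s=z_0+sc$, $0\le s\le1$, be a segment in $\Omega$. The \emph{triangle} over this segment consists of the pairs
\[
(z_s,t(s,s')),\qquad t(s,s')=\tfrac12\,\overline{\big(T(z_{s'})-z_s\big)},\qquad0\le s\le s'\le1 .
\]
They correspond to the points $\zeta(z_s,T(z_{s'}))$ of $\C^2$. The side $s=s'$ lies on $\Sigma$.

\begin{lemma}\label{lem.transport}
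Assume that the triangle lies in $\Dom$, and that $|\arg B|\le1$ and $|W|\le\omega\le b$ on it, for positive constants $\omega,b$. Let $E(s,s')$ be the value of $\omega|U|+\sqrt{b/h}\,|V|$ at $(z_s,t(s,s'))$, and let $\kappa=\Lambda|c|\sqrt{b/h}$. Then
\[
E(0,1)\le E(0,0)+E(1,1)+2\kappa e^{\kappa}\int_0^1E(s,s)\,ds .
\]
\end{lemma}

\begin{proof}
We regard $U$ and $V$ as functions of $(s,s')$, and write $E_1=\omega|U|$ and $E_2=\sqrt{b/h}\,|V|$. By \eqref{eq.sys1}, $\partial_{s'}U=\frac ihV\partial_{s'}t$, and $|\partial_{s'}t|\le\Lambda|c|$ by \eqref{eq.mono}. Hence
\begin{equation}\label{eq.E1}
E_1(s,s')\le E_1(s,s)+\kappa\int_s^{s'}E_2(s,l)\,dl .
\end{equation}

Next, $\partial_s=c\cdot\nabla_x-\frac{\bar c}2\partial_t$, where the dot is the scalar product of $\R^2$. We also have $cD_\psi^*+\bar cD_\psi=2c\cdot(-ih\nabla-\A^\psi)$. Equations \eqref{eq.sys1} and \eqref{eq.sys2} then give
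\[
\partial_sV=\frac1h\big(c\,\Gamma+i\,c\cdot\A^\psi\big)V-\frac{ic}2WU,\qquad\Gamma=F+2\partial\psi .
\]
By \eqref{eq.lift}, $\Gamma$ vanishes when $s'=s$. Furthermore, $\partial_{s'}(c\,\Gamma)=B\,c\,\partial_{s'}t$ has a non-negative real part, by \eqref{eq.mono} and because $1+\frac14<\frac\pi2$. Thus $\Re(c\,\Gamma)\ge0$ on the triangle. Since $c\cdot\A^\psi$ is real, integrating backwards from $s=s'$ yields
\begin{equation}\label{eq.E2}
E_2(s,s')\le E_2(s',s')+\kappa\int_s^{s'}E_1(l,s')\,dl .
\end{equation}

Let $N(l)$ be the maximum, over $s'-s=l$, of the two quantities $E_1(s,s')-E_1(s,s)$ and $E_2(s,s')-E_2(s',s')$. By \eqref{eq.E1} and \eqref{eq.E2},
\[
N(l)\le\kappa\int_0^1E(s,s)\,ds+\kappa\int_0^lN .
\]
Gronwall's lemma completes the proof.
\end{proof}

\subsection{Back to the real plane}

\begin{proposition}\label{prop.agmon}
Assume that $B>\mu$ on $\Omega$, that $\psi\in C^\infty(\R^2;\R)$ is bounded, and that $\psi$ has a $\Lambda$-regular lift $\tau\in C_c^\infty(\Omega)$. Assume that, for every $x\in\Omega$, the triangle over the segment from $z_0=x$ to $z_1=T^{-1}(x)$ lies in $\Dom$, and that on this triangle
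\begin{equation}\label{eq.tri}
|\arg B|\le1,\qquad|B|\ge\mu,\qquad\frac{|B|}{B(x)},\ \frac{|W|}{W(x)}\in[\Lambda^{-1},\Lambda].
\end{equation}
Let $\chi:\R^2\to[0,1]$ be Lipschitz, supported in $\Omega$, equal to $1$ on $\supp\tau$, and such that \eqref{eq.slow} holds. Then
\[
\big\|\chi\,e^{\psi/h-C|\tau|/\ell}\,Wu\big\|\le C\big\|e^{\psi/h}(\ell W|u|+|Du|)\nabla\chi\big\| .
\]
\end{proposition}

\begin{proof}
The number $B-\Delta\psi=pB_\Sigma$ is real, and its argument is at most $\frac{11}{10}$ in absolute value. It is therefore positive, and at least $B/\Lambda^2$. Proposition \ref{prop.coerc} applies to $\chi\chi_n$, with $\Lambda^2$ in place of $\Lambda$ (we decrease $\varepsilon_\Lambda$ accordingly).

Outside $\supp\tau$, we have $\ell\mathcal E=e^{\psi/h}(\ell W|u|+|Du|)$. Now $\ell W\le\sqrt{hB}$, and $h\int B|\chi\chi_nu|^2\le\|\Pi(\chi\chi_nu)\|^2$ is bounded in $n$ by \eqref{eq.IMS}. Thus $\chi\ell\mathcal E\in L^2$, and the term containing $\nabla\chi_n$ tends to $0$. Since $\nabla\chi=0$ almost everywhere on $\supp\tau$, we obtain
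\begin{equation}\label{eq.onSigma}
\|\chi\mathcal E\|\le C\big\|e^{\psi/h}(\ell W|u|+|Du|)\nabla\chi\big\| .
\end{equation}

Fix $x\in\Omega$. The points of its segment are $z_s=T_{1-s}T^{-1}(x)$. The diffeomorphisms $T_s$ are the identity outside $\supp\tau$, so they preserve $\supp\tau$. Hence $z_s\in\Omega$ and $\chi(z_s)=\chi(x)$. We also have $|z_1-z_0|\le C|T(x)-x|\le C|\tau(x)|$.

We apply Lemma \ref{lem.transport} with $\omega=\Lambda W(x)$ and $b=\Lambda B(x)$. By \eqref{eq.tri}, used for $x$ and for $z_s$,
\[
W(x)\asymp|W_\Sigma(z_s)|,\qquad B(x)\asymp|B_\Sigma(z_s)|\asymp B(z_s).
\]
Thus $E(s,s)\le C\mathcal E(z_s)$. Since $t(0,1)=0$, we get
\[
\big(\chi e^{\psi/h-C|\tau|/\ell}W|u|\big)(x)\le C\Big((\chi\mathcal E)(z_0)+(\chi\mathcal E)(z_1)+\int_0^1(\chi\mathcal E)(z_s)\,ds\Big).
\]
The maps $x\mapsto z_s$ are uniformly bi-Lipschitz. We take the $L^2$ norm in $x$ and use \eqref{eq.onSigma}.
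\end{proof}

\section{Decay in the plane}\label{sec.4}

\subsection{Proof of Theorem \ref{thm.main}}

We may assume that $\beta=\sup_K|B|$ is finite. Let $\Omega=\{r>0,\ B>0\}$. We shall prove that
\begin{equation}\label{eq.precise}
\|e^{(1-\delta)d/h}Wu\|_{L^2(\Omega)}\le C_\delta\big(\|Wu\|_{L^2(K\cap\Omega)}+\|\ell^{-1}Du\|_{L^2(K\cap\Omega)}\big).
\end{equation}
This implies the theorem. Indeed, $\mu<B\le\beta$ on $K\cap\Omega$ and $\|Du\|^2\le2h\mu\|u\|^2$, so the right-hand side is at most $3C_\delta\beta\|u\|$. The set $\{r>0,\ B<0\}$ is treated by changing $(\A,u)$ into $(-\A,\bar u)$, and the set $\{r=0\}$ lies in $K$.

We take $\eta=\varepsilon^3$, with $\varepsilon$ small in terms of $\delta$. The number $M\ge1$ will be chosen last. In this proof, $C$ and $O(\cdot)$ denote absolute constants. The function $\Phi=r^2|B|$ vanishes on $\partial\Omega$ and satisfies $|\nabla\Phi|\le3\eta r|B|$ almost everywhere. Therefore
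\begin{equation}\label{eq.Phi}
\Phi\le Mh+3\eta d .
\end{equation}
Moreover, for $x\in\Omega$ and $|y-x|\le10\varepsilon^{-2}r(x)$, admissibility gives
\begin{equation}\label{eq.var}
r(y)=r(x)(1+O(\varepsilon)),\qquad B(y)=B(x)(1+O(\varepsilon)).
\end{equation}

\subsubsection*{The weight}
For $n\ge1$, let
\[
g(x)=(1-\tfrac\delta2)\min\Big(d(x),\ \big(n-h\log(1+r(0)+|x|)\big)_+\Big)\quad\text{on }\Omega,
\]
and let $g=0$ elsewhere. This function has compact support in $\Omega\cap\{\Phi\ge Mh\}$. On that set, $h/(1+r(0)+|x|)\le h/r\le rB$. Hence $|\nabla g|\le(1-\frac\delta2)rB$ almost everywhere on $\Omega$.

Since $\varepsilon^{-2}r$ is $\varepsilon$-Lipschitz, there is a locally finite smooth partition of unity $(\theta_i)$ on $\Omega$, with bounded overlap, such that $\theta_i\geq0$ is supported in a disc of centre $x_i$ and radius $\varepsilon^{-2}r(x_i)$, and $|\nabla^l\theta_i|\le C(\varepsilon^2/r)^l$ for $l=1,2$; see \cite[Theorem 1.4.10]{Ho}. Let $g_i$ be the convolution of $g$ with a standard mollifier of radius $\varepsilon^{-1}r(x_i)$. By \eqref{eq.var}, on $\supp\theta_i$,
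\[
|g_i-g|\le C\Phi/\varepsilon,\qquad|\nabla g_i|\le(1-\tfrac\delta2+C\varepsilon)rB,\qquad|\nabla^2g_i|\le C\varepsilon B .
\]
Put $\psi=\sum\theta_ig_i$. Since $\sum g_i\nabla^l\theta_i=\sum(g_i-g)\nabla^l\theta_i$ for $l=1,2$, we obtain
\begin{equation}\label{eq.psi}
|\psi-g|\le C\Phi/\varepsilon,\qquad|\nabla\psi|\le(1-\tfrac\delta3)rB,\qquad|\nabla^2\psi|\le C\varepsilon B .
\end{equation}
By \eqref{eq.var} again, $\psi$ has compact support in $\Omega\cap\{\Phi\ge Mh/2\}$.

\subsubsection*{The lift}
For $x\in\Omega$, let
\[
Q_x=\{\zeta:\ |\Re\zeta-x|\le5r(x),\ |\Im\zeta|\le(1-\tfrac\delta8)r(x)\}.
\]
The larger set obtained by replacing $5$ by $6$ and $\delta/8$ by $\delta/16$ lies in $\mathcal T_r$, and $\Re W>0$ on it. We use \eqref{eq.adm}, Harnack's inequality for $\Re W$, and the gradient estimate for positive harmonic functions. They give $\Lambda=\Lambda(\delta)\geq2$ such that, on $Q_x$,
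\begin{equation}\label{eq.Harnack}
B=B(x)(1+O(\eta)),\qquad\Lambda^{-1}\le\frac{|W|}{W(x)}\le\Lambda,\qquad|\nabla W|\le\Lambda\frac{W(x)}{r(x)} .
\end{equation}

If $|t|\le(1-\frac\delta4)r(x)$, then $(x,t)\in\Dom$ by \eqref{eq.coord}, and
\[
F=tB(x)(1+O(\eta)),\quad\partial_tF=B(x)(1+O(\eta)),\quad\nabla_xF=O(\eta B(x)).
\]
By \eqref{eq.psi} and Rouch\'e's theorem, equation \eqref{eq.lift} has exactly one root $\tau(x)$ in this disc. It vanishes where $\nabla\psi$ does. By the implicit function theorem, $\tau$ is smooth and $|\nabla\tau|\le C\varepsilon$. So $\tau$ is a $\Lambda$-regular lift.

Consider the segment from $x$ to $z_1=T^{-1}(x)$. Its length is $2|\tau(z_1)|\le3r(x)$, and
\[
t(s,s')=\tau(z_{s'})-(s'-s)\tau(z_1)=(1-s'+s)\tau(x)+O(\varepsilon r(x)).
\]
Hence $|t(s,s')|\le(1-\frac\delta8)r(x)$, and $Q([z_s,T(z_{s'})])\subset Q_x$. The triangle therefore lies in $\Dom$, and \eqref{eq.tri} follows from \eqref{eq.adm} and \eqref{eq.Harnack}.

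\subsubsection*{Conclusion}
Let $\chi=\min\big(1,(4\Phi/(Mh)-1)_+\big)$ on $\Omega$, and $\chi=0$ elsewhere. Then $\chi=1$ on $\supp\tau$ and on $\Omega\setminus K$. Its gradient is supported in $K\cap\Omega$ and satisfies $\ell|\nabla\chi|\le C$. As $\beta<\infty$, the function $\chi$ is Lipschitz.

On $\supp\chi$ we have $\ell/r=\sqrt{h/\Phi}\le2M^{-1/2}$. By \eqref{eq.Harnack}, condition \eqref{eq.slow} holds once $M=M(\delta)$ is large. Proposition \ref{prop.agmon} then bounds $\|\chi e^{\psi/h-C_\delta|\tau|/\ell}Wu\|$ by the right-hand side of \eqref{eq.precise}, uniformly in $n$, since $\psi=0$ where $\nabla\chi\neq0$.

Finally, $|\tau|/\ell\le\sqrt{\Phi/h}$. With \eqref{eq.psi} and \eqref{eq.Phi}, this gives
\[
\frac\psi h-C_\delta\frac{|\tau|}\ell\ge\frac{g-C\Phi/\varepsilon}h-C_\delta^2\ge\frac{g-C\varepsilon^2d}h-C_\delta' .
\]
We may assume that $C\varepsilon^2\le\delta/2$. As $n\to\infty$, $g$ increases to $(1-\frac\delta2)d$ on $\Omega$, and \eqref{eq.precise} follows by monotone convergence.\qed

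\subsection{Proof of Theorem \ref{thm.wells}}

We use Theorem \ref{thm.main} with $\delta=\frac12$. Let $\varrho=h^{1/(j+2)}$. There is $c>0$ such that
\[
|x|\jp x^{\sigma-1}|\nabla B(x+iy)|\le C(B(x)-b_0)\quad\text{for }|y|\le c|x|\jp x^{\sigma-1}.
\]
Near $0$, this holds because the Taylor series of $B-b_0$ starts at order $k$. Elsewhere, it follows from Cauchy's inequalities. Choose $K_1$ such that, for small $h$, we have $B-b_0\ge2K_0\varrho^k$ when $|x|\ge K_1\varrho$. In that region,
\begin{equation}\label{eq.gap}
W\ge\tfrac12(B-b_0)\ge K_0\varrho^k .
\end{equation}
Consequently, $r=c_1(|x|-K_1\varrho)_+\jp x^{\sigma-1}$ is $\eta$-admissible for a small $c_1>0$ independent of $h$ and $\mu$.

We have $B\asymp|x|^j\jp x^{m-j}$. For $|x|\ge2K_1\varrho$, it follows that
\[
r^2B\ge c\min(|x|,1)^{j+2},\qquad|\nabla w|\le CrB .
\]
For small $h$, we deduce that $K\subset\{|x|\le C\varrho\}$ and $w\le C(d+h)$. In view of \eqref{eq.gap}, and since $d=0$ for $|x|\le K_1\varrho$, it remains to prove that
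\begin{equation}\label{eq.claim}
\|e^{d/2h}W_+u\|\le C\varrho^k\|u\| .
\end{equation}

If $b_0=0$, then $\sup_KB\le C\varrho^k$, and \eqref{eq.claim} is Theorem \ref{thm.main}.

Assume that $b_0>0$. Then $\mu\ge b_0$, and $Wu\in L^2$ by Theorem \ref{thm.main}. We apply \eqref{eq.comm} with $\psi=0$ to $\chi_nDu$ and let $n\to\infty$:
\[
2hb_0\|Du\|^2\le\|D^*Du\|^2=h^2\|Wu\|^2 .
\]
Thus \eqref{eq.precise} gives $\|e^{d/2h}Wu\|\le C_1\|Wu\|$. The norm of $Wu$ on $\{e^{d/2h}>2C_1\}$ is then at most $\frac12\|Wu\|$. On the complement of this set we have $w\le Ch$, hence $|x|\le C\varrho$ and $|W|\le C\varrho^k$. So $\|Wu\|\le C\varrho^k\|u\|$, and \eqref{eq.claim} follows.\qed

\subsection{The upper bound in Theorem \ref{thm.exact}}

Let $\nu=1+m/2$, write $\varphi(x)=\varphi(|x|)$, and fix $\theta_0\in(\frac{1-a}{1+a},1)$. We choose $\varepsilon$ small in terms of $\theta_0$, and then $R_0$ large. Let $\Omega=\{|x|>R_0\}$.

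There is $R_1>R_0+2$ such that, for each $n>R_1$, we can find a smooth radial function $\vartheta$ with values in $[\theta_0,1]$ and $|x||\nabla\vartheta|\le\varepsilon$, equal to $\theta_0$ for $R_1\le|x|\le n$, and equal to $1$ for $|x|\le R_0+2$ and near infinity. We define the bounded radial weight $\psi$ by
\[
\nabla\psi=(1-\vartheta^\nu)\nabla\varphi,\qquad\psi(0)=0 .
\]

For $y\neq0$, on $Q([\theta_0y,y])$ we have
\begin{equation}\label{eq.cone}
\frac{|\Im\zeta|}{|\Re\zeta|}\le\frac{1-\theta_0}{1+\theta_0}<a,\qquad\zeta_1^2+\zeta_2^2\in[\theta_0^2|y|^2,|y|^2].
\end{equation}
We look for a lift of the form $\tau=\frac12(\theta-1)\bar x$, so that $T(x)=\bar\theta x$. Since $2\partial\varphi=b|x|^m\bar x/(2\nu)$, equation \eqref{eq.lift} reads
\[
J(x,\theta):=1+\nu\int_1^\theta\frac{B(\zeta(x,\bar sx))}{b|x|^m}\,ds=\vartheta(x)^\nu .
\]
By \eqref{eq.cone}, the hypothesis and Cauchy's inequalities, $J-\theta^\nu$ and $|x|\nabla_xJ$ tend to $0$ as $x\to\infty$, uniformly for $\theta$ in a complex neighbourhood of $[\theta_0,1]$. For $x\in\Omega$, there is therefore a unique root $\theta(x)$ with $|\theta-\vartheta|<\varepsilon$. It is smooth, it equals $1$ where $\vartheta=1$, and $|x|\nabla\theta=O(\varepsilon)$. Hence $p=\vartheta+O(\varepsilon)$ and $q=O(\varepsilon)$. The lift is regular, with $\Lambda$ independent of $n$, and has compact support.

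Let us check the triangles. For $x\in\Omega$, put $z_1=T^{-1}(x)$, $\vartheta_1=\vartheta(z_1)$ and $\alpha_s=\vartheta_1+s(1-\vartheta_1)$. Then
\[
z_s=(\alpha_s+O(\varepsilon))z_1,\qquad T(z_{s'})=(\vartheta_1\alpha_{s'}+O(\varepsilon))z_1,
\]
and $\vartheta_1\alpha_{s'}/\alpha_s\in[\theta_0,1]$ for $s\le s'$. So $[z_s,T(z_{s'})]$ lies within $O(\varepsilon|y|)$ of $[\theta_0y,y]$, where $y=\alpha_sz_1$ and $|y|\asymp|x|$. By \eqref{eq.cone}, the triangle lies in $\Dom$ and \eqref{eq.tri} holds, with $|B|\asymp|W|\asymp|x|^m$. Here we use $\mu_0<b$ if $m=0$. Finally, $\ell|\nabla W_\Sigma|\le C|x|^{-\nu}|W_\Sigma|$ for $h\le1$, which gives \eqref{eq.slow}.

We apply Proposition \ref{prop.agmon} with a cutoff equal to $0$ for $|x|\le R_0+1$ and to $1$ for $|x|\ge R_0+2$. We have $|\tau|/\ell\le C|x|^\nu/h$, and $\psi\ge(1-\theta_0^\nu)\varphi-C$ for $R_1\le|x|\le n$. Letting $n\to\infty$, we get
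\[
\big\|e^{((1-\theta_0^\nu)\varphi-C|x|^\nu)/h}u\big\|_{L^2(|x|>R_1)}\le C\|u\|,
\]
uniformly for $h\le1$ and $\mu\le\mu_0$. Since $|x|^\nu=o(\varphi)$, and since $1-\theta_0^\nu$ can be taken arbitrarily close to $c_a$, the upper bound follows.\qed

\section{Lower bounds}\label{sec.5}

\subsection{The limit imposed by the flux}

The following proposition completes the proof of Theorem \ref{thm.exact}. It does not require analyticity.

\begin{proposition}\label{prop.lower}
Assume that $\limsup_{x\to\infty}|B(x)|/|x|^m\le b$, with $m\geq0$ and $b>0$. Given $\delta,\mu_0>0$, there is $R_\delta$ such that
\[
\|u\|\le e^{(1+\delta)\varphi(R)/h}\|u\|_{L^2(|x|>R)}
\]
for $h\le1$, $\mu\le\mu_0$ and $R\ge R_\delta$.
\end{proposition}

\begin{proof}
We prove a Carleman estimate with the weight $\psi=\varphi(|x|)+\lambda\jp x$, where $\lambda=\delta R^{m+1}$. We have $\Delta\varphi=b|x|^m$ and $\Delta\jp x\ge\jp x^{-1}$. For large $R$, it follows that $\lambda\geq1$ and
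\[
\Delta\psi-|B|\ge\frac\lambda{2\jp x}\quad\text{for }|x|\le R+1 .
\]
Let $f\in C_c^\infty(\{|x|<R+1\})$ and $G=e^{\psi/h}f$. Then $e^{\psi/h}Df=D_\psi G$ and $e^{\psi/h}D^*f=D_{-\psi}^*G$. By \eqref{eq.comm}, used for $\psi$ and for $-\psi$,
\begin{equation}\label{eq.carl}
\begin{split}
\|e^{\psi/h}Df\|^2&\ge h\lambda\|\jp x^{-1/2}G\|^2+\|D_\psi^*G\|^2,\\
\|e^{\psi/h}D^*f\|^2&\ge h\lambda\|\jp x^{-1/2}G\|^2 .
\end{split}
\end{equation}

Put $Y=\|e^{\psi/h}Df\|+\|e^{\psi/h}D^*f\|$. Since $D^*_{-\psi}-D_\psi^*=4i\partial\psi$, we have $2\|G\nabla\psi\|\le Y$. Moreover, $|\nabla\psi|\ge\lambda/2$ for $|x|\ge1$. Using \eqref{eq.carl} on the unit disc, we conclude that $\sqrt{h\lambda}\,\|G\|\le CY$.

We now apply the first line of \eqref{eq.carl} to $D^*f$, and the second to $Df$:
\begin{align*}
\sqrt{h\lambda/R}\;Y&\le C\big(\|e^{\psi/h}DD^*f\|+\|e^{\psi/h}D^*Df\|\big)\\
&\le C\|e^{\psi/h}(\Lh-h\mu)f\|+ChR^m\|G\| .
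\end{align*}
Since $\lambda R^{-1/2}=\delta R^{m+1/2}$, the last term is absorbed for large $R$, and
\[
h\|e^{\psi/h}f\|\le\|e^{\psi/h}(\Lh-h\mu)f\| .
\]

Take $f=\chi u$, with $\chi=1$ for $|x|\le R+\frac13$ and $\chi=0$ for $|x|\ge R+\frac23$. By \eqref{eq.IMS}, $\|[\Lh,\chi]u\|\le Ch\|u\|_{L^2(|x|>R)}$. On $\supp\chi$ we have $0\le\psi\le(1+C\delta)\varphi(R)$, with $C$ depending only on $b$ and $m$. The result follows after renaming $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.sharp}}

It is enough to prove the result with $1+5\delta$ in place of $1+\delta$, for $\delta<\frac1{10}$.

\subsubsection*{The field}
For $N$ large and $\gamma>0$ small, set
\[
\rho=(N^2+x_1^2+x_2^2)^{\sigma/2},\quad g=\frac{x_1^2+x_2^2}{N^2+x_1^2+x_2^2},\quad v=\frac{(x_1/\rho)^2+g}{(x_1/\rho)^2+9},
\]
and let $B=1+\gamma v$. Let also
\[
\mu_0=1+\frac{\gamma\delta}{800},\qquad P(s)=\int_0^s(N^2+t^2)^{\sigma/2}\,dt .
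\]
Below, $o(1)$ refers to $N\to\infty$ and is uniform in $x$.

If $|\zeta-x|\le10\rho(x)$, then $N^2+\zeta_1^2+\zeta_2^2=(N^2+|x|^2)(1+O(N^{\sigma-1}))$. Hence $\rho(\zeta)=\rho(x)(1+o(1))$ and $g(\zeta)=g(x)+o(1)$. If moreover $|\Im\zeta|\le2\rho(x)$, then $X=\zeta_1/\rho(x)$ satisfies $|X^2+9|\ge c(1+|X|^2)$, and therefore
\begin{equation}\label{eq.v}
v(\zeta)=\frac{X^2+g(x)}{X^2+9}+o(1)=1-\frac{9-g(x)}{X^2+9}+o(1).
\end{equation}
In particular, $v$ is holomorphic on $\{|\Im\zeta|<2\rho(\Re\zeta)\}$, and it is bounded there by an absolute constant.

On $\R^2$ we have $g/9\le v\le C\min(|x|^2,1)$. So the assumptions of Theorem \ref{thm.wells} hold, as do (i) and (ii). When $\sigma=0$, we have $\partial_2B=\gamma\,\partial_2g/(\zeta_1^2+9)$, which gives (iii).

By Persson's theorem and $\Lh\ge hB$, the essential spectrum lies in $[h(1+\gamma/9),\infty)$. A Gaussian trial function at $0$ has energy $h+o(h)$ as $h\to0$. Hence eigenfunctions with $\mu\le\mu_0$ exist for small $h$. They all have $\mu\ge1$.

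\subsubsection*{The admissible function}
Choose $R_0$ such that $g\ge1-\delta/2$ for $|x|\ge R_0$. For such $x$, and for $\zeta=x+iy$ with $|y|\le(1-\delta)\rho(x)$, we have $|X^2+9|\ge8+\delta$. Thus $\Re v(\zeta)\ge\delta/20$ by \eqref{eq.v}. By Cauchy's inequalities,
\[
r=\min\big((1-\delta)\rho,\ \eta(|x|-R_0)_+\big)
\]
is $\eta$-admissible for all $\mu\le\mu_0$, provided that $N$ is large and $\gamma$ is small. For small $h$, the set $K$ is compact and
\[
(1-\delta)P(|x|)-C\le d(x)\le2P(|x|).
\]
Since $(1+5\delta)(1-\delta)\ge1+3\delta$, it suffices to derive a contradiction from
\begin{equation}\label{eq.absurd}
e^{(1+3\delta)P(|x|)/h}u\in L^2(\R^2).
\end{equation}

\subsubsection*{A surface on which $W$ has no zero}
Take $\psi=(1+\delta)P(x_2)$. For $|t|\le\frac32\rho(x)$ we have $(x,t)\in\Dom$, with
\[
F=t(1+O(\gamma)),\qquad\partial_tF=1+O(\gamma),\qquad\nabla_xF=O(\gamma).
\]
Rouch\'e's theorem provides a $2$-regular lift over $\R^2$:
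\[
\tau=i(1+\delta)\rho(0,x_2)(1+O(\gamma)),\qquad|\nabla\tau|=O(\gamma)+o(1).
\]
We use \eqref{eq.v} with $X=(x_1+\tau)/\rho(x)$. If $|x_1|>10\rho(x)$, then $|X|\ge8$, and $|v(x+\tau\e)|\ge\frac12$. If $|x_1|\le10\rho(x)$, then $\rho(0,x_2)=\rho(x)(1+o(1))$, so that $\Im X\ge1+\delta/2$. In that case,
\[
|X^2+g|=|X-i\sqrt g|\,|X+i\sqrt g|\ge\delta/2,\qquad|X^2+9|\le160 .
\]
In both cases $|v(x+\tau\e)|\ge\delta/400$. Hence $|W_\Sigma|\ge\gamma\delta/800$ on the whole plane. Since $|\nabla W_\Sigma|\le C\gamma$ and $\ell\le\sqrt h$, Proposition~\ref{prop.coerc} applies with $\Omega=\R^2$ for all small $h$. We fix such an $h$; from now on, constants may depend on it.

\subsubsection*{Conclusion}
Assume \eqref{eq.absurd}, and let $f=|u|+|Du|$. Using \eqref{eq.IMS} on unit discs, we get $e^{(1+2\delta)P(|x|)/h}f\in L^2$.

We apply Lemma \ref{lem.transport} to the zero weight and its zero lift, on the segment from $x$ to $x+2\overline{\tau(x)}$, with $\omega=b=1$. The vertex $(s,s')=(0,1)$ of that triangle is $(x,\tau(x))$. After multiplication by $e^{\psi(x)/h}$, we find that the function $\mathcal E$ attached to $\psi$ and $\tau$ satisfies
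\[
\mathcal E(x)\le Ce^{\psi(x)/h+C\rho(x)}\Big(f(x)+f(T_1x)+\int_0^1f(T_sx)\,ds\Big).
\]
Since $\sigma<1$, we have $\rho(x)^2/P(|x|)\to0$ at infinity. As $|T_sx-x|\le3\rho(x)$, this implies
\[
\psi(x)+Ch\rho(x)\le(1+2\delta)P(|T_sx|)+C .
\]
The maps $T_s$ are uniformly bi-Lipschitz, so $\mathcal E\in L^2(\R^2)$.

We now use Proposition \ref{prop.coerc} with $\chi=\chi_n$ and let $n\to\infty$. This gives $\mathcal E=0$, hence $U_\Sigma=0$. By the first identity in \eqref{eq.chain} and induction, $(\partial_t^lU)_\Sigma=0$ for every $l$. Thus the holomorphic function $U(x,\cdot)$ vanishes identically. At $t=0$ we obtain $u=0$, a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{BR} Y. Bonthonneau and N. Raymond, \emph{WKB constructions in bidimensional magnetic wells}, arXiv:1711.04475.

\bibitem{CN} H. Cornean and G. Nenciu, \emph{On eigenfunction decay for two dimensional magnetic Schr\"odinger operators}, Comm. Math. Phys. 192 (1998), 671--685.

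\bibitem{De} A. Deleporte, \emph{Toeplitz operators with analytic symbols}, arXiv:1812.07202.

\bibitem{Er} L. Erd\H{o}s, \emph{Gaussian decay of the magnetic eigenfunctions}, Geom. Funct. Anal. 6 (1996), 231--248.

\bibitem{FGMR} S. Fournais, Y. Guedes Bonthonneau, L. Morin and N. Raymond, \emph{Tunneling between magnetic wells in two dimensions}, arXiv:2502.17290.

\bibitem{GNRV} Y. Guedes Bonthonneau, T. Nguyen Duc, N. Raymond and S. V\~u Ng\d{o}c, \emph{Magnetic WKB constructions on surfaces}, arXiv:2003.00985.

\bibitem{GRV} Y. Guedes Bonthonneau, N. Raymond and S. V\~u Ng\d{o}c, \emph{Exponential localization in 2D pure magnetic wells}, arXiv:1910.09261.

\bibitem{He} P. Henrici, \emph{A survey of I. N. Vekua's theory of elliptic partial differential equations with analytic coefficients}, Z. Angew. Math. Phys. 8 (1957), 169--203.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

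\bibitem{Ko} Yu. A. Kordyukov, \emph{Exponential localization for eigensections of the Bochner--Schr\"odinger operator}, arXiv:2404.19684.

\bibitem{Na} S. Nakamura, \emph{Gaussian decay estimates for the eigenfunctions of magnetic Schr\"odinger operators}, Comm. Partial Differential Equations 21 (1996), 993--1006.

\bibitem{Sh} Z. Shen, \emph{Eigenvalue asymptotics and exponential decay of eigenfunctions for Schr\"odinger operators with magnetic fields}, Trans. Amer. Math. Soc. 348 (1996), 4465--4488.

\bibitem{Sj} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).

\bibitem{So} V. Sordoni, \emph{Gaussian decay for the eigenfunctions of a Schr\"odinger operator with magnetic field constant at infinity}, Comm. Partial Differential Equations 23 (1998).

\bibitem{Ve} I. N. Vekua, \emph{New Methods for Solving Elliptic Equations}, North-Holland, 1967.

\end{thebibliography}

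\end{document}
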